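\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\codim}{\operatorname{codim}}

\title{A short proof of the Laytimi--Nahm vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$, let $E$ be a
holomorphic vector bundle of rank $d$ on $X$, and let $R=(r_1,\dots,r_m)$ be a
partition, $r_1\geq\dots\geq r_m>0$. We write $\wedge_R={\mathcal S}_{\tilde R}$
for the Schur functor whose Young diagram has columns of lengths
$r_1,\dots,r_m$. The bundle $\wedge_RE$ is a direct summand of
$$T_RE=\wedge^{r_1}E\otimes\dots\otimes\wedge^{r_m}E .$$

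We give a short proof of the following statements.

\begin{thm}\label{main}
Suppose that $\wedge_RE$ is ample and that
$$p+q-n>\sum_{i=1}^m r_i(d-r_i).$$
Then $H^{p,q}(X,T_RE)=0$. In particular $H^{p,q}(X,\wedge_RE)=0$.
\end{thm}

\begin{corol}\label{cor}
If $F=\bigotimes_{i=1}^l S^{k_i}E\otimes\bigotimes_{j=1}^m\wedge^{s_j}E$ is
ample, then $H^{p,q}(X,F)=0$ for
$$p+q-n>\sum_{j=1}^m s_j(d-s_j)+(d-1)\sum_{i=1}^l k_i .$$
\end{corol}

The vanishing for $\wedge_RE$ and the corollary are the main results of Laytimi
and Nahm in \cite{LN1}. They work on a flag bundle of $E$. There the relative
differential forms contribute to the cohomology, and these contributions have to
be estimated with Bott's theorem and the Littlewood--Richardson rules.

We work instead on the fibre product of Grassmann bundles
$$Y=G_{r_1}(E)\times_X\dots\times_X G_{r_m}(E),$$
with the line bundle $\LL=\det Q_1\otimes\dots\otimes\det Q_m$, where the $Q_i$
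are the universal quotients. Since $\dim Y=n+\sum r_i(d-r_i)$, Theorem
\ref{main} is the Kodaira--Akizuki--Nakano theorem for $\LL$, once two facts are
known:
\begin{itemize}
\item[(a)] $H^{p,q}(Y,\LL)\simeq H^{p,q}(X,T_RE)$;
\item[(b)] if $\wedge_RE$ is ample, then $\LL$ is ample.
\end{itemize}
The use of Grassmann bundles and of (a) goes back to Le Potier \cite{LP2} and
Sommese \cite{S}. The main point of this note is that (b) follows from the choice
of a generic basis in a fibre of $E$. We also prove (a), by an induction that
needs only the cohomology of $\PP^1$. Representation theory then enters only
through the definition of $\wedge_R$.

Section 2 compares this argument with earlier work. Section 3 fixes the
definitions and the standard tools. Section 4 treats the Grassmannian, and can be
skipped by a reader who knows Le Potier's computation. The proofs of Theorem
\ref{main} and Corollary \ref{cor} are in section 5.

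\section{Some known results}

The only vanishing theorem that we quote in the proof is the following one.

\begin{thm}[Kodaira--Akizuki--Nakano \cite{AN}]\label{KAN}
If $L$ is an ample line bundle on a compact complex manifold $Y$, then
$H^{p,q}(Y,L)=0$ for $p+q>\dim Y$.
\end{thm}

Le Potier \cite{LP1,LP2} extended it to exterior powers of ample vector bundles,
and Sommese \cite{S} to tensor products of such powers. Laytimi and Nahm showed
that it is enough to assume that the product is ample.

\begin{thm}[Laytimi--Nahm \cite{LN2}]\label{product}
Let $E_1,\dots,E_m$ be vector bundles of ranks $d_1,\dots,d_m$ on $X$. If
$\bigotimes_i\wedge^{r_i}E_i$ is ample, then
$H^{p,q}(X,\bigotimes_i\wedge^{r_i}E_i)=0$ for $p+q-n>\sum_i r_i(d_i-r_i)$.
\end{thm}

\begin{thm}[Laytimi--Nahm \cite{LN4}]\label{dominance}
If ${\mathcal S}_aE$ is ample and $b\preceq a$ in the dominance order, then
${\mathcal S}_bE$ is ample.
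\end{thm}

The shortest earlier route to Theorem \ref{main} that we know combines these two
results. Every Schur functor in $T_R$ is dominated by $\wedge_R$, so $T_RE$ is
ample by Theorem \ref{dominance}, and Theorem \ref{product} applies. This
reasoning appears in \cite[section 5]{LN3} for a product
$S^\alpha E\otimes\wedge^\beta E$. The difficulty then lies in Theorem
\ref{dominance}. Its proofs in \cite{LN4} and \cite{LN5} study the cone of
dominated partitions and the decomposition of high tensor powers under the
Littlewood--Richardson rules.

We use neither theorem, and we never need to know that $T_RE$ is ample. Lemma
\ref{ample} below takes the place of the dominance theorem. Its first half is a
form of the classical fact that a Cartan product of non-zero vectors is non-zero.
Its second half is a variant of a lemma of Gruson \cite[Lemma 2.1]{LN4}, with the
subbundle $\wedge_RE$ in place of the whole direct image of $\LL$.

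Lemma \ref{fibration} and Theorem \ref{grass} are due to Le Potier
\cite{LP1,LP2}. The latter is usually deduced from Bott's theorem. The
$\PP^1$-bundle that we use instead is familiar from the theory of
$\CC^*$-actions, where it exhibits the Grassmannian as a ``drum''
\cite[section 4]{ORSW}. We have not seen it applied to this computation.

\section{Basic definitions and tools}

\subsection{Notations}

For a vector space $V$, we denote by $G_r(V)$ the Grassmannian of subspaces
$U\subset V$ of codimension $r$, and by $Q$ the bundle with fibres $V/U$. The
same notation is used for vector bundles, and $\PP(F)=G_1(F)$. A vector bundle
$F$ is ample if $\OO_{\PP(F)}(1)$ is ample.

Recall that a quotient of an ample vector bundle is ample, and that the pull-back
of an ample line bundle by a finite holomorphic map of compact complex manifolds
is ample (\cite[6.1.2 and 1.2.13]{La}, together with GAGA). We use freely Serre
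duality, the K\"unneth formula, the Leray spectral sequence and Grauert's base
change theorem.

\subsection{The Schur functor}\label{schur}

We may assume $r_1\leq d$, since otherwise $T_RE=0$. Let $\dim V=d$. For a basis
$e=(e_1,\dots,e_d)$ of $V$, put
$$e_R=(e_1\wedge\dots\wedge e_{r_1})\otimes\dots\otimes
(e_1\wedge\dots\wedge e_{r_m})\in T_RV .$$
This is a highest weight vector of weight $\tilde R$, so the $GL(V)$-submodule it
generates is $\wedge_RV$ \cite[\S15.5]{FH}. In other words,
\begin{equation}\label{span}
\wedge_RV=\operatorname{span}\{\,e_R\mid e\text{ a basis of }V\,\}\subset T_RV .
\end{equation}
By complete reducibility this submodule has an invariant complement. Hence
$\wedge_RE$ is a holomorphic direct summand of $T_RE$.

\begin{lem}\label{fibration}
Let $\pi:Y\to X$ be a submersion of compact complex manifolds, with fibres $Y_x$,
and let $L$ be a line bundle on $Y$. Assume that $H^{p,q}(Y_x,L)=0$ for all $x$
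and all $(p,q)\neq(0,0)$. Then $\pi_*L$ is a vector bundle with fibres
$H^0(Y_x,L)$, and pull-back of forms followed by the evaluation
$\pi^*\pi_*L\to L$ gives isomorphisms
$$H^{p,q}(X,\pi_*L)\stackrel{\sim}{\longrightarrow}H^{p,q}(Y,L).$$
\end{lem}

{\it Proof:}
By base change, $R^j\pi_*(\Omega^i_{Y/X}\otimes L)=0$ for $(i,j)\neq(0,0)$, and
$\pi_*L$ is as stated. The bundle $\Omega^p_Y/\pi^*\Omega^p_X$ has a filtration
with quotients $\pi^*\Omega_X^{p-i}\otimes\Omega^i_{Y/X}$, $i\geq1$. After
tensoring with $L$, these quotients have no direct images in any degree, by the
projection formula, and hence no cohomology. Therefore
$$H^q(Y,\Omega^p_Y\otimes L)\simeq H^q(Y,\pi^*\Omega^p_X\otimes L)
\simeq H^q(X,\Omega^p_X\otimes\pi_*L).$$
\hfill$\square$

\section{Cohomology groups on Grassmannians}

\begin{thm}\label{grass}
Let $\dim V=d$ and $0\leq r\leq d$. Then $H^{p,q}(G_r(V),\det Q)=0$ for
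$(p,q)\neq(0,0)$, and the natural map $\wedge^rV\to H^0(G_r(V),\det Q)$ is an
isomorphism.
\end{thm}

Put $G=G_r(V)$ and $L=\det Q$. For $0<r<d$, choose a decomposition
$V=W\oplus\CC v$ and consider the two smaller Grassmannians
$$G'=\{U\in G\mid U\subset W\}\simeq G_{r-1}(W),\qquad
G''=\{U\in G\mid v\in U\}\simeq G_r(W).$$
On each of them, $L$ restricts to the determinant of the universal quotient.

\begin{lem}\label{restriction}
The restriction map
$H^{p,q}(G,L)\to H^{p,q}(G',L)\oplus H^{p,q}(G'',L)$ is injective.
\end{lem}

{\it Proof:}
Let $M$ be the manifold of flags $A\subset B\subset W$ with $\codim_WA=r$ and
$\codim_WB=r-1$, and let
$$P=\{(A,B,U)\in M\times G\mid A\subset U\subset B\oplus\CC v\},$$
with projections $\rho:P\to M$ and $f:P\to G$. The map $\rho$ is a
$\PP^1$-bundle. It has two disjoint sections, $\sigma'$ given by $U=B$ and
$\sigma''$ given by $U=A\oplus\CC v$, which $f$ maps into $G'$ and $G''$. The map
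$f$ is birational: for $U\notin G'\cup G''$, the space $A$ must be $U\cap W$ and
$B$ must be the projection of $U$ to $W$.

Since $\det(V/U)=\det(V/A)\otimes(U/A)^*$, the bundle $\tilde L=f^*L$ is $\OO(1)$
on the fibres of $\rho$. As $H^1(\PP^1,\OO(1))=0$ and
$\Omega^1_{\PP^1}(1)=\OO(-1)$ has no cohomology, Lemma \ref{fibration} applies to
$\rho$ and $\tilde L$. A section of $\OO_{\PP^1}(1)$ is determined by its values
at two distinct points, and these values are arbitrary. So evaluation gives an
isomorphism
$\rho_*\tilde L\simeq\sigma'^*\tilde L\oplus\sigma''^*\tilde L$. The composite
$$H^{p,q}(M,\rho_*\tilde L)\stackrel{\sim}{\longrightarrow}H^{p,q}(P,\tilde L)
\xrightarrow{(\sigma'^*,\,\sigma''^*)}
H^{p,q}(M,\sigma'^*\tilde L\oplus\sigma''^*\tilde L)$$
is induced by this isomorphism, because $\rho\sigma'=\rho\sigma''={\rm id}$.
Hence the second arrow is bijective.

Now let $\alpha\in H^{p,q}(G,L)$ restrict to zero on $G'$ and $G''$. Then
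$\sigma'^*f^*\alpha$ and $\sigma''^*f^*\alpha$ vanish, so $f^*\alpha=0$. For every
Dolbeault class $\beta$ of complementary bidegree with values in $L^*$ we get
$$\int_G\alpha\wedge\beta=\int_Pf^*\alpha\wedge f^*\beta=0 .$$
By Serre duality, $\alpha=0$.
\hfill$\square$

\subsection{Proof of Theorem \ref{grass}}

Let $h(d,r)=\sum_{p,q}\dim H^{p,q}(G,L)$. For $r=0$ or $r=d$ the Grassmannian is
a point and $h(d,r)=1$. Otherwise Lemma \ref{restriction} gives
$$h(d,r)\leq h(d-1,r-1)+h(d-1,r).$$
By induction on $d$ we obtain $h(d,r)\leq\binom dr$. On the other hand, the map
$\wedge^rV\to H^0(G,L)$ is injective, since the Pl\"ucker coordinates are linearly
independent on $G$. Its image already has dimension $\binom dr$, so it is all of
the cohomology.
\hfill$\square$

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Let $\pi:Y\to X$ and $\LL$ be as in the introduction. The surjections
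$\pi^*E\to Q_i$ induce a map $\pi^*T_RE\to\LL$.

\begin{lem}\label{ample}
If $\wedge_RE$ is ample on $X$, then $\LL$ is ample on $Y$.
\end{lem}

{\it Proof:}
We first show that the restricted map $\pi^*\wedge_RE\to\LL$ is surjective. Let
$y=(U_1,\dots,U_m)$ be a point of $Y$ over $x$, and let $V=E_x$. For each $i$, the
image of $e_1\wedge\dots\wedge e_{r_i}$ in the line $\det(V/U_i)$ is a non-zero
polynomial function of $(e_1,\dots,e_d)\in V^d$. For a generic basis $e$ of $V$,
none of these $m$ polynomials vanishes. Then $e_R$ has non-zero image in
$\LL_y=\bigotimes_i\det(V/U_i)$, and $e_R\in\wedge_RV$ by \eqref{span}.

This surjection defines a holomorphic map over $X$,
$$\varphi:Y\longrightarrow\PP(\wedge_RE),\qquad\varphi^*\OO(1)=\LL .$$
Each fibre of $\varphi$ lies in a fibre $Y_x=\prod_iG_{r_i}(E_x)$ of $\pi$. The
bundle $\LL$ is very ample on $Y_x$, by the Pl\"ucker and Segre embeddings, and it
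is trivial on the fibres of $\varphi$. So these fibres contain no curve, and
$\varphi$ is finite. Since $\OO(1)$ is ample by hypothesis, $\LL$ is ample.
\hfill$\square$

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{grass} and the K\"unneth formula, $H^{p,q}(Y_x,\LL)=0$ for
$(p,q)\neq(0,0)$, and the natural map $T_RE_x\to H^0(Y_x,\LL)$ is an isomorphism.
Lemma \ref{fibration} therefore gives $\pi_*\LL\simeq T_RE$ and
$$H^{p,q}(X,T_RE)\simeq H^{p,q}(Y,\LL).$$
By Lemma \ref{ample} and Theorem \ref{KAN}, the right hand side vanishes for
$$p+q>\dim Y=n+\sum_{i=1}^mr_i(d-r_i).$$
In this range the direct summand $H^{p,q}(X,\wedge_RE)$ vanishes too.
\hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

We may assume that $1\leq s_j\leq d$ for all $j$. Let $R$ be the partition whose
parts are $s_1,\dots,s_m$ together with $\sum_ik_i$ parts equal to $1$. Viewing
$S^{k_i}E$ as the symmetric tensors in $E^{\otimes k_i}$ makes $F$ a direct
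summand of $T_RE$. Since $e_1^{\otimes k_i}$ is symmetric, the fibres of $F$
contain all the vectors $e_R$, and so $\wedge_RE\subset F$ by \eqref{span}. The
projection $T_RE\to\wedge_RE$ thus maps $F$ onto $\wedge_RE$, which is therefore
ample. By Theorem \ref{main}, $H^{p,q}(X,T_RE)$ vanishes in the stated range, and
so does its direct summand $H^{p,q}(X,F)$.
\hfill$\square$

\begin{thebibliography}{ORSW}

\bibitem[AN]{AN} Y. Akizuki, S. Nakano, {\it Note on Kodaira--Spencer's proof of
Lefschetz theorems}, Proc. Japan Acad. 30 (1954), 266--272.

\bibitem[FH]{FH} W. Fulton, J. Harris, {\it Representation theory. A first
course}, Graduate Texts in Math. 129, Springer, 1991.

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem[LN1]{LN1} F. Laytimi, W. Nahm, {\it A generalization of Le Potier's
vanishing theorem}, Manuscripta Math. 113 (2004), 165--189; arXiv:math/0210010.

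\bibitem[LN2]{LN2} F. Laytimi, W. Nahm, {\it A vanishing theorem}, Nagoya Math. J.
180 (2005), 35--43.

\bibitem[LN3]{LN3} F. Laytimi, W. Nahm, {\it A general vanishing theorem},
arXiv:1211.6283.

\bibitem[LN4]{LN4} F. Laytimi, W. Nahm, {\it Ampleness equivalence and dominance
for vector bundles}, Geom. Dedicata 200 (2019), 77--84; arXiv:1706.07353.

\bibitem[LN5]{LN5} F. Laytimi, W. Nahm, {\it Positivity of vector bundles and
dominance}, arXiv:2603.02037.

\bibitem[LP1]{LP1} J. Le Potier, {\it Annulation de la cohomologie \`a valeurs dans
un fibr\'e vectoriel holomorphe positif de rang quelconque}, Math. Ann. 218
(1975), 35--53.

\bibitem[LP2]{LP2} J. Le Potier, {\it Cohomologie de la grassmannienne \`a valeurs
dans les puissances ext\'erieures et sym\'etriques du fibr\'e universel}, Math.
Ann. 226 (1977), 257--270.

\bibitem[ORSW]{ORSW} G. Occhetta, E. A. Romano, L. E. Sol\'a Conde,
J. A. Wi\'sniewski, {\it Small bandwidth $\CC^*$-actions and birational geometry},
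arXiv:1911.12129.

\bibitem[S]{S} A. J. Sommese, {\it Submanifolds of abelian varieties}, Math. Ann.
233 (1978), 229--256.

\end{thebibliography}

\end{document}
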